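\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{rmk}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cy}{\operatorname{Cycl}}

\begin{document}
\begin{frontmatter}

\title{Bifurcation of small-amplitude limit cycles by perturbing quadratic Hamiltonian systems with polynomials of degree $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian and Yu obtained ten small-amplitude limit cycles from cubic perturbations of certain quadratic Hamiltonian systems. We prove two results on perturbations of higher degree $n$. First, for $n\ge7$, at least $n^2+3n-14$ small-amplitude limit cycles bifurcate from \emph{every} nondegenerate quadratic Hamiltonian center. This is within eight of $n^2+3n-6$, the conjectured maximum over all elementary centers and foci. Second, that conjecture is false: at least $\frac54n^2-O(n^{3/2})$ small-amplitude limit cycles bifurcate from the linear center. Neither proof uses a computer.
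\end{abstract}

\end{frontmatter}

\section{Introduction}

Hilbert's 16th problem asks for the maximal number $H(n)$ of limit cycles of a planar polynomial system of degree $n$. Recent preprints give $H(3)\ge25$ \cite{CHJ} and $H(n)\ge\lfloor n/12\rfloor^4$ \cite{Lund}. The cycles in these constructions do not all shrink to one elementary singular point, and it is this local problem that concerns us.

Let $X$ be a vector field of degree at most $n$ with an elementary center or focus at the origin. Its cyclicity $\Cy_n(X)$ is the supremum of all $N$ such that fields of degree at most $n$ arbitrarily close to $X$ have $N$ limit cycles arbitrarily close to the origin. Let $M(n)$ be the supremum of $\Cy_n(X)$ over all such $X$.

Bautin \cite{Bautin} proved that $M(2)=3$. For cubic systems, the work of \.Zo{\l}\c{a}dek \cite{Zol} and Christopher \cite{Chr05} led to eleven cycles, and the present record is $M(3)\ge12$ \cite{YT,GGT,Tor}. Computer calculations also give $M(7)\ge61$, $M(8)\ge76$, $M(9)\ge88$ \cite{GT}, and $M(n)\ge n^2+n-2$ for $4\le n\le13$ \cite{LT}. For general $n$, Otrokov \cite{Otr} found $\frac12n^2+O(n)$ cycles and Movasati \cite{Mov} found $n^2-2$. Zare's pull-back centers \cite{Zare} give up to $n^2+n-O(\sqrt n)$, depending on how $n+1$ factors.

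A system of degree $n$ has $n^2+3n+2$ coefficients, seven of which are absorbed by affine changes and time scaling. On the basis of a parameter count, Gin\'e \cite{Gine} conjectured that $M(n)=n^2+3n-7$ for $n\ge3$. Gin\'e, Gouveia and Torregrosa \cite{GGT} corrected this to
\begin{equation}\label{conj}
M(n)=n^2+3n-6 .
\end{equation}

Tian and Yu \cite{TY} studied perturbations of the quadratic Hamiltonian system
\begin{equation}\label{ham}
\dot x=y+a_1xy+a_2y^2,\qquad \dot y=-x+x^2-\tfrac12a_1y^2 ,
\end{equation}
which is the normal form of such systems with a center. Using Melnikov functions up to order five, they showed that $\Cy_3\ge10$ for some special values of $(a_1,a_2)$. Our first result treats higher degrees and all values of the parameters.

\begin{theorem}\label{T1}
Let $n\ge7$. For every $(a_1,a_2)\in\R^2$, system \eqref{ham} can have $n^2+3n-14$ small-amplitude limit cycles around the origin under perturbations of degree $n$. That is, $\Cy_n\ge n^2+3n-14$.
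\end{theorem}

For $n\ge9$ this exceeds every lower bound for $M(n)$ known to us. For example, it gives $M(9)\ge94$. It is natural to ask whether the remaining gap to \eqref{conj} can be closed. Dilating \eqref{ham} makes its quadratic terms tend to zero, and at the limiting system the value \eqref{conj} is not even an upper bound.

\begin{theorem}\label{T2}
The linear center $\dot x=y$, $\dot y=-x$ has $\Cy_n\ge\frac54n^2-O(n^{3/2})$. Hence
\[
\liminf_{n\to\infty}M(n)/n^2\ge 5/4,
\]
and \eqref{conj} fails for all large $n$. Explicitly, $M(100)\ge11011$, whereas \eqref{conj} predicts $10294$.
\end{theorem}

\begin{rmk}
The theorems give lower bounds only. They do not improve the numbers ten and twelve in the cubic case.
\end{rmk}

The use of monodromy to bound the kernel of the Melnikov map goes back to Ilyashenko \cite{Il} and Movasati \cite{Mov}. We apply it to a different family of centers and reduce the problem to residues. In Theorem \ref{T2}, the use of L\"uroth's theorem for vanishing moments is familiar from the composition problem for Abel equations (see \cite{Chr00}), and second-order perturbations were used to gain parameters in such equations in \cite{HTV}. The cycles in excess of the parameter count come from Rolle's theorem.

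Section \ref{S2} introduces integrable systems of degree $n$ which approximate every system \eqref{ham}. Their Abelian integrals are studied in Section \ref{S3}, and Theorem \ref{T1} is proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} are devoted to Theorem \ref{T2}, and Section \ref{S7} lists what remains open.

\section{A family of integrable systems of degree $n$}\label{S2}

We write systems as Pfaffian equations. Let $\mathcal V_n$ be the space of polynomial one-forms with coefficients of degree at most $n$, so that $\dim\mathcal V_n=n^2+3n+2$. Two elementary facts will be used.

\begin{itemize}
\item[(F1)] Cyclicity is invariant under affine changes and time scaling. If $X_j\to X$ and $\Cy_n(X_j)\ge N$ for all $j$, then $\Cy_n(X)\ge N$. This follows from the definition by a diagonal argument.
\item[(F2)] Let $J_1,\dots,J_K$ be real analytic functions with strictly increasing finite orders at $0$. Adding to $J_K$ suitable small multiples of $J_{K-1},\dots,J_1$, one after another, creates $K-1$ sign changes arbitrarily near $0$, on a prescribed side. Finitely many given sign changes of $J_K$ can be preserved.
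\end{itemize}

Put $\rho=n-2\ge5$. For affine functions $\ell_1,\ell_2$ and constants $u_0,v_0,\lambda$, let
\[
f=\ell_1-u_0x^\rho,\qquad g=\ell_2-v_0y^\rho,\qquad
F=\log\frac f{x^\rho}-\lambda\log\frac g{y^\rho}.
\]
Then $F$ is a first integral of the system
\begin{equation}\label{fam}
\omega:=xyfg\,dF=yg\,(x\,d\ell_1-\rho\ell_1dx)-\lambda xf\,(y\,d\ell_2-\rho\ell_2dy)=0,
\end{equation}
and $\omega\in\mathcal V_n$. At a nondegenerate critical point of $F$ with $xyfg\neq0$, the first Melnikov function of $\omega+\varepsilon\eta$ is, up to sign,
\begin{equation}\label{mel}
I_\eta(h)=\oint_{\delta(h)}\frac{\eta}{xyfg},\qquad \eta\in\mathcal V_n ,
\end{equation}
where $\delta(h)\subset\{F=h\}$ is the vanishing cycle.

By scaling $x,y,f,g$ we may put the critical point at $(1,1)$ and make $f=g=1$ there. With $\xi=x-1$ and $\zeta=y-1$,
\[
f=1+\alpha_1\xi+\alpha_2\zeta+\alpha_3e(\xi),\qquad
g=1+\beta_1\xi+\beta_2\zeta+\beta_3e(\zeta),
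\]
where $e(\xi)=\binom\rho2^{-1}\big((1+\xi)^\rho-1-\rho\xi\big)=\xi^2+\frac{\rho-2}3\xi^3+\cdots$. The point is critical exactly when $\alpha_1=\rho+\lambda\beta_1$ and $\alpha_2=\lambda(\beta_2-\rho)$. So the systems with a marked critical point are parametrized by
\begin{equation}\label{par}
(\beta_1,\beta_2,\alpha_3,\beta_3,\lambda)\in\C^5 .
\end{equation}

\begin{lemma}\label{L3}
Fix $\lambda\ne0$. For each quadratic form $\mathcal Q(\xi,\zeta)$ there are parameters \eqref{par}, continuous in $\mathcal Q$ and real if $\lambda$ and $\mathcal Q$ are real, for which $F$ has quadratic part $\mathcal Q$. For $\mathcal Q=0$ the cubic part of $F$ is
\[
\mathcal C_\lambda=\frac{\rho^2}6\Big[(\lambda+\rho)\,\xi^2\Big(\frac{2-\lambda}{\lambda^2}\xi-3\zeta\Big)
+(1+\lambda\rho)\,\zeta^2\big(3\xi+\lambda(1-2\lambda)\zeta\big)\Big].
\]
In particular, $\mathcal C_1$ is a nonzero multiple of $(\xi-\zeta)^3$, and the discriminant of $\mathcal C_\lambda$ changes sign at $\lambda=-\rho$.
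\end{lemma}

\begin{proof}
Take $\beta_1=-\rho/\lambda$, so that $\alpha_1=0$. The coefficients of $\xi\zeta$, $\xi^2$ and $\zeta^2$ in $F$ are
\[
-\rho\beta_2,\qquad \alpha_3+\frac{\rho(\lambda+\rho)}{2\lambda},\qquad
-\frac{\alpha_2^2}2-\lambda\Big(\beta_3-\frac{\beta_2^2}2+\frac\rho2\Big).
\]
They can be prescribed by choosing $\beta_2,\alpha_3,\beta_3$ in turn. They vanish for $\beta_2=0$, $\alpha_3=-\rho(\lambda+\rho)/(2\lambda)$ and $\beta_3=-\rho(1+\lambda\rho)/2$, and then $\alpha_2=-\lambda\rho$. For these values the coefficients of $\xi^3,\xi^2\zeta,\xi\zeta^2,\zeta^3$ are
\[
c_0=\tfrac13\big((\rho-2)\alpha_3-\rho-\lambda\beta_1^3\big),\qquad c_1=-\alpha_2\alpha_3,
\]
\[
c_2=\lambda\beta_1\beta_3,\qquad c_3=\tfrac13\big(\alpha_2^3-\lambda(\rho-2)\beta_3+\lambda\rho\big),
\]
which gives $\mathcal C_\lambda$. At $\lambda=-\rho$ both $c_0$ and $c_1$ have simple zeros and $c_2\neq0$. Hence the discriminant is $-4c_0c_2^3+O((\lambda+\rho)^2)$.
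\end{proof}

\section{Abelian integrals of system \eqref{fam}}\label{S3}

In this section $\lambda=1$ and all variables are complex. ``Generic'' means outside a proper algebraic subset, chosen so that the families of curves below are topologically locally trivial. Let $T=(\C^*)^2$ and
\[
\Phi=(u,v)=(\ell_1/x^\rho,\ \ell_2/y^\rho):T\to\C^2,\qquad U=u-u_0,\quad V=v-v_0 .
\]
Then $F=\log(U/V)$. The level curves of $F$ are the preimages of the lines through $O=(u_0,v_0)$, and we call the points of $\Phi^{-1}(O)$ base points.

\begin{lemma}\label{L4}
For generic $\ell_1,\ell_2$ the following hold.

(a) The critical set of $\Phi$ is the part in $T$ of a smooth conic. This conic is mapped birationally onto a curve $\Delta$, which is not a line.

(b) The solutions $(x,y)\in\C^2$ of $\ell_1=ux^\rho$, $\ell_2=vy^\rho$ form a connected $\rho^2$-sheeted covering of $\{uv\neq0\}$. It is branched only along $\Delta$, where the local monodromy is a transposition. All solutions lie in $T$ unless $(u,v)$ is on one of two lines, $u=\mathrm{const}$ or $v=\mathrm{const}$.
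\end{lemma}

\begin{proof}
(a) The Jacobian of $\Phi$ is $(xy)^{-\rho-1}$ times
\[
(x\ell_{1x}-\rho\ell_1)(y\ell_{2y}-\rho\ell_2)-\ell_{1y}\ell_{2x}\,xy ,
\]
and this polynomial defines a smooth conic. The conic meets $\ell_1=0$ transversally at a point of $x=0$, where $u=\infty$, and at a point $Z\in T$ with $v(Z)\ne0$. The other zeros of $u$ on the conic are at infinity, where $v=0$. Thus $Z$ is the only point of the conic over $\Phi(Z)$, and $u$ is a local coordinate there. This proves birationality. The points of the conic on $x=0$ and on $y=0$ give two different points of $\Delta$ at infinity, so $\Delta$ is not a line.

(b) The two curves do not meet at infinity, so there are $\rho^2$ solutions, counted with multiplicity. A solution with $x=0$ must be the point $x=\ell_1=0$. It occurs for only one value of $v$, and the curves are transversal there. The case $y=0$ is symmetric. The covering is connected because $T$ is irreducible. By (a), over a generic point of $\Delta$ there is exactly one critical point, and it is a fold.
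\end{proof}

By (a), a generic tangent line of $\Delta$ has exactly one point of contact, and the contact is simple. For generic $O$, the critical points of $F$ are the fold points over the contact points of the tangents through $O$. They are nondegenerate and have distinct critical values.

Near a simple base point, $(U,V)$ are coordinates, and we write
\[
\frac{\eta}{(xy)^{\rho+1}}=A\,dU+B\,dV .
\]
The integrand in \eqref{mel} is $(A\,dU+B\,dV)/(UV)$. Its residue at the base point, along the curve $U=\kappa V$, is
\begin{equation}\label{res}
\kappa A_U+(A_V+B_U)+\kappa^{-1}B_V .
\end{equation}

\begin{lemma}\label{L5}
Let $\ell_1,\ell_2,O$ be generic, and suppose that $I_\eta\equiv0$ at one critical point of $F$. Then the vector $(A_U,\,A_V+B_U,\,B_V)$ is the same at all base points.
\end{lemma}

\begin{proof}
For a generic line $L$, remove from $L$ its points on $uv=0$ and on the two lines of Lemma \ref{L4}(b). Let $\Gamma_L$ be the preimage of the rest. For $O\in L$, let
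\[
\mathcal W_{O,L}\subset H_1\big(\Gamma_L\setminus\Phi^{-1}(O);\C\big)
\]
be the span of the cycles vanishing at the critical points of $F$, transported along all paths in the pencil of lines through $O$. These spaces are locally constant on the set of generic pairs $(O,L)$. Denote by $\gamma_P$ a small positive loop on $\Gamma_L$ around a base point $P$.

\emph{Step 1. The monodromy orbit of any one vanishing cycle spans $\mathcal W_{O,L}$.}
The lines through $O$ form a generic line in the dual plane. By Zariski's theorem, loops in this pencil generate the fundamental group of the set of generic lines. The dual curve of $\Delta$ is irreducible. Hence the monodromy of the pencil permutes the vanishing cycles in $H_1(\Gamma_L)$ transitively, up to sign (cf.\ \cite[\S7]{Lam}).

Some two vanishing cycles have intersection number $\pm1$. Indeed, Lemma \ref{L3} with $\lambda=1$ and $\mathcal Q$ a small multiple of $(\xi+\zeta)^2$ gives a critical point of type $A_2$. Such a pair therefore exists for nearby generic parameters, and by connectedness for all generic parameters.

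It follows that, for any vanishing cycles $\delta$ and $\delta'$, the orbit of $\delta$ contains a cycle $\gamma$ with $\langle\gamma,\delta'\rangle=\pm1$. Removing the base points does not change intersection numbers. The Picard--Lefschetz map $\gamma\mapsto\gamma\pm\delta'$ now shows that $\delta'$ lies in the span of the orbit of $\delta$, also in the punctured curve.

\emph{Step 2. Some difference $\gamma_P-\gamma_{P'}$, $P\ne P'$, lies in $\mathcal W_{O,L}$.}
Fix a generic $L$ very close to a generic tangent of $\Delta$. It meets $\Delta$ at two points $z_1,z_2$ near the contact point. Over a small disc containing them, one component of $\Gamma_L$ is a double covering branched at $z_1$ and $z_2$. Join $z_1$ to $z_2$ by two arcs bounding a thin lens, and let $\delta_1,\delta_2$ be their preimages in this component.

If $O\in L$ is far from the disc, both $\delta_j$ represent a vanishing cycle of the pencil, so $\delta_j\in\mathcal W_{O,L}$. By local constancy, this persists as $O$ moves in $L$ without crossing the $j$th arc. The complement of each arc is connected. Thus both cycles lie in $\mathcal W_{O,L}$ when $O$ is a generic point inside the lens. There $\delta_1-\delta_2=\pm(\gamma_P-\gamma_{P'})$, where $P$ and $P'$ are the two base points exchanged by a loop around $z_1$.

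\emph{Step 3. All such differences lie in $\mathcal W_{O,L}$.}
The condition $\gamma_P-\gamma_{P'}\in\mathcal W_{O,L}$ is an equivalence relation on the base points. It does not depend on $L$, and it is invariant under the monodromy of the covering in Lemma \ref{L4}(b). By Step 2 and the irreducibility of $\Delta$, all small loops around $\Delta$ preserve each class. So the transitive action on the classes factors through $\pi_1(\{uv\ne0\})=\Z^2$.

Small loops in $T$ around $\ell_1=0$ and $\ell_2=0$ project to the two generators of $\Z^2$. Each generator therefore fixes a class. As the action is abelian and transitive, there is only one class.

Finally, by analytic continuation and Step 1, the hypothesis makes the integral vanish on all of $\mathcal W_{O,L}$. By Step 3 the residues \eqref{res} agree at all base points for generic $\kappa$. Comparing powers of $\kappa$ gives the lemma.
\end{proof}

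\begin{lemma}\label{L6}
Let $u=y/x^\rho$, $v=x/y^\rho$ and $O=(1,1)$. The forms $\eta\in\mathcal V_n$ for which $(A_U,A_V+B_U,B_V)$ is constant on $\Phi^{-1}(O)$ make up a space of dimension $15$.
\end{lemma}

\begin{proof}
The forms $\eta/(xy)^{\rho+1}$ are spanned by
\[
x^{i-\rho-1}y^{j-\rho-1}\frac{dx}x\quad(i\ge1),\qquad
x^{i-\rho-1}y^{j-\rho-1}\frac{dy}y\quad(j\ge1),
\]
with $(i,j)$ in $\Pi=\{i,j\ge0,\ 1\le i+j\le\rho+3\}$. The base points form a subgroup of $T$. Its characters are the monomials, with exponents taken modulo the lattice $\Lambda$ generated by $(\rho,-1)$ and $(-1,\rho)$.

Write each term locally as $u^sv^t(a\,du/u+b\,dv/v)$, with $s,t$ rational. Then $dx/x$ and $dy/y$ correspond to $(a,b)\propto(\rho,1)$ and $(a,b)\propto(1,\rho)$, respectively. The term contributes its character times
\begin{equation}\label{col}
\big((s-1)a,\ ta+sb,\ (t-1)b\big).
\end{equation}
Characters are linearly independent. So the condition is that the vectors \eqref{col} add up to zero in each nontrivial class modulo $\Lambda$.

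If $(s,t)\notin\Z^2$, then \eqref{col} vanishes only for $a=b=0$. Hence a nontrivial class with a single point in $\Pi$ contributes nothing.

Since $\rho\ge5$, the only nonzero vectors of $\Lambda$ joining two points of $\Pi$ are $\pm(\rho,-1)$, $\pm(-1,\rho)$ and $\pm(\rho+1,-\rho-1)$. Also, $\Pi$ contains no translate of $\{(0,0),(-\rho,1),(1,-\rho)\}$. Thus the points of any class with at least two points in $\Pi$ are among
\[
(2+k,\,2+l),\qquad(1+k,\,\rho+2+l),\qquad(\rho+2+k,\,1+l)
\]
for some $(k,l)$. These correspond to $x^ky^l$ times $uv$, $u$ and $v$. Up to interchanging $x$ and $y$, at least two of them lie in $\Pi$ exactly when $k\ge-1$, $l\ge-2$ and $k+l\le0$. The trivial class is $(k,l)=(0,0)$, and it contributes dimension $6$.

For the other classes write $x^ky^l=u^\sigma v^\tau$, so that
\[
\sigma=-\frac{\rho k+l}{\rho^2-1}\neq0,\qquad \tau=-\frac{k+\rho l}{\rho^2-1}\ne0,\qquad \sigma-\rho\tau=l .
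\]
At the three points, the vectors \eqref{col} for $(a,b)=(1,0)$ and $(0,1)$ are
\[
\begin{array}{lll}
\mathbf a_0=(\sigma,1+\tau,0),&\mathbf a_1=(\sigma,\tau,0),&\mathbf a_2=(\sigma-1,1+\tau,0),\\
\mathbf b_0=(0,1+\sigma,\tau),&\mathbf b_1=(0,1+\sigma,\tau-1),&\mathbf b_2=(0,\sigma,\tau).
\end{array}
\]
There are four cases.

(i) $(k,l)=(-1,0)$ or $(-1,1)$. The available vectors are $\mathbf a_0$, $\mathbf b_0$, $\mathbf a_2$, $\mathbf b_2$ and $\mathbf a_1+\rho\mathbf b_1$. Their rank is $3$, because $\mathbf a_0-\mathbf a_2=(1,0,0)$, $\mathbf b_0-\mathbf b_2=(0,1,0)$ and $\tau\ne0$. These two classes and their mirror images contribute $4\cdot2=8$.

(ii) $(k,l)=(-1,-1)$. The vectors are $\mathbf a_0$, $\mathbf b_0$, $\mathbf a_1+\rho\mathbf b_1$ and $\rho\mathbf a_2+\mathbf b_2$. Their span contains $\mathbf a_0$, $(\rho,1,0)$ and $(0,1,\rho)$, whose determinant is $\rho(l-\rho)\ne0$. This class contributes $1$.

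(iii) $l=-2$ and $k=0,1,2$. The vectors are $\mathbf a_1$, $\mathbf b_1$ and $\rho\mathbf a_0+\mathbf b_0=\rho\mathbf a_1+\mathbf b_1+(0,\rho,1)$. Their determinant is $\sigma(\rho-1)\ne0$, so there is no contribution.

(iv) $(k,l)=(-1,-2)$. The vectors are $\rho\mathbf a_0+\mathbf b_0$ and $\mathbf a_1+\rho\mathbf b_1$. The minor formed by their first and third entries is $\sigma(1+2\rho-\rho^2)\ne0$, so again there is no contribution.

The total is $6+8+1=15$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\begin{proof}
The base points in Lemma \ref{L6} are simple. They persist for nearby $(\ell_1,\ell_2,O)$, and the linear conditions at them vary continuously. For nearby generic parameters, Lemma \ref{L5} therefore shows that the map $\eta\mapsto I_\eta$ has a kernel of dimension at most $15$. Its rank is then at least
\[
N=n^2+3n-13 .
\]

Now let $\lambda$ vary as well. The parameters \eqref{par} with nondegenerate Hessian form a connected open subset of $\C^5$. On this set the Taylor coefficients of $I_\eta$ at the critical value are analytic, up to a common sign. So the rank is at least $N$ outside a proper analytic subset, and in particular at a dense set of real parameters.

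At such a real parameter with definite Hessian, \eqref{fam} has a center. The functions $I_\eta$ with $\eta$ real realize $N$ different orders of vanishing. By (F2) and the Poincar\'e--Pontryagin theorem, this center has $\Cy_n\ge N-1$. By (F1), the same bound holds at every real parameter with definite Hessian.

Fix a real $\lambda\ne0$ and a definite form $\mathcal Q$. Apply Lemma \ref{L3} to $\varepsilon\mathcal Q$, and put $(\xi,\zeta)=\varepsilon(X,Y)$. As $\varepsilon\to0$,
\[
\varepsilon^{-3}\omega=xyfg\;d(\varepsilon^{-3}F)\longrightarrow d\big(\mathcal Q(X,Y)+\mathcal C_\lambda(X,Y)\big).
\]
The convergence is locally uniform, and hence holds in $\mathcal V_n$. By (F1), the Hamiltonian $\mathcal Q+\mathcal C_\lambda$ has a center with $\Cy_n\ge N-1$.

Real binary cubics with nonzero discriminant form two orbits under $GL_2(\R)$, distinguished by the sign of the discriminant. By Lemma \ref{L3}, both orbits occur among the $\mathcal C_\lambda$. The bound thus holds for every Hamiltonian with definite quadratic part and nondegenerate cubic part. By (F1) it holds for an arbitrary cubic part, and this covers every system \eqref{ham}.
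\end{proof}

\section{The linear center with perturbations of degree $n$}\label{S5}

Let $n$ be even. Let $w\ge3$ and $m\ge1$ be odd, with $p=mw\le n-3$, and put $d=(n-1-p)/2$. We use polar coordinates $(r,\theta)$. Let $\mathcal T_\nu$ be the space of real trigonometric polynomials $c$ for which $r^\nu c(\theta)$ is a homogeneous polynomial in $(x,y)$. Then $\dim\mathcal T_\nu=\nu+1$.

\begin{lemma}\label{L7}
There is $W\in\mathcal T_w$, of degree exactly $w$, with the following property. If all the moments
\[
\mu_j(E)=\int_0^{2\pi}W^{mj}E\,dW,\qquad j=0,1,2,\dots,
\]
of a real trigonometric polynomial $E$ vanish, then $E$ is a polynomial in $W$.
\end{lemma}

\begin{proof}
Take $W=\cos w\theta+\kappa\cos(\theta-\phi)$, with $\phi$ generic and $\kappa\ne0$ small. As a rational function of $z=e^{i\theta}$, it has $2w$ simple critical points in $\C^*$. The critical values are
\[
(-1)^j+\kappa\cos(j\pi/w-\phi)+O(\kappa^2),\qquad 0\le j<2w,
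\]
and they are distinct. Hence $W$ is not a composition of two rational functions of degree at least two. Otherwise, over a finite critical value of the outer function, $W$ would have total ramification at least two.

Since $m$ is odd, polynomials in $t^m$ are dense among the continuous functions on any compact interval. So the vanishing of the moments means that the push-forward of the measure $E\,dW$ under $W$ is zero. For $t$ just below $\max W$, the equation $W=t$ has exactly two solutions on the circle. Therefore $E$ takes equal values at them.

By L\"uroth's theorem, $\C(W,E)=\C(S)$ for a rational function $S(z)$, and we have just shown that $\deg S\ge2$. As $W$ is indecomposable, $\C(S)=\C(W)$. Thus $E$ is a rational function of $W$. It has no poles in $\C^*$, so it is a polynomial in $W$.
\end{proof}

Fix such a $W$. For $0\le i\le p-1$ and $\nu=n-1-i$, let
\[
\mathcal E_\nu=\{mW^{m-1}c-g:\ c\in\mathcal T_\nu,\ g\in\mathcal T_{p-i}\}\subset\mathcal T_{\nu+p-w}.
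\]
If some moment of $E$ is nonzero, call the least $j$ with $\mu_j(E)\ne0$ the \emph{index} of $E$.

\begin{lemma}\label{L8}
The elements of $\mathcal E_\nu$ realize at least
\[
e_i=n+p+1-2i-\max(w+1-i,0)-\frac{n+p+w-1-i}{2w}
\]
different indices, all congruent to $\nu+1$ modulo $2$.
\end{lemma}

\begin{proof}
The pairs $(c,g)$ form a space of dimension $n+p+1-2i$. The equation $g=mW^{m-1}c$ forces $c\in\mathcal T_{w-i}$, and so it removes at most $\max(w+1-i,0)$ dimensions. The polynomials in $W$ that lie in $\mathcal T_{\nu+p-w}$ are spanned by the $W^l$ with $l\equiv\nu \pmod 2$ and $lw\le\nu+p-w$. There are at most $(\nu+p+w)/(2w)$ of these.

By Lemma \ref{L7}, the moment map on $\mathcal E_\nu$ thus has rank at least $e_i$, and its rank is the number of indices. Finally, the substitution $\theta\mapsto\theta+\pi$ multiplies $\mu_j(E)$ by $(-1)^{j+\nu+1}$.
\end{proof}

Put
\[
a(r)=\prod_{q=1}^d\Big(1-\frac{r^2}{q^2}\Big),\qquad \mathcal D=r^{p+1}a(r)\frac d{dr}.
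\]
For $n-p\le\nu\le n-1$, choose $E_\nu=mW^{m-1}c_\nu-g_\nu\in\mathcal E_\nu$. Consider the system
\begin{equation}\label{sys}
(1+\delta C)\,r\,dr+\varepsilon\,a(r)\,\big(r^2dG-pG\,r\,dr\big)=0,
\end{equation}
where
\[
C=r^{n-1}W+\tau\sum_\nu r^\nu c_\nu,\qquad
G=r^pW^m+\tau\sum_\nu r^{\nu+p+1-n}g_\nu .
\]
Here $C$ and $G$ are polynomials in $(x,y)$ without constant term, of degrees at most $n-1$ and $p$. Since $2d+p+1=n$, system \eqref{sys} has degree at most $n$, and its linear part is $x\,dx+y\,dy$.

Let $R(\theta,\varrho)$ be the image of $\varrho\in[0,d]$ under the flow of $\mathcal D$ for time $-\varepsilon W(\theta)^m$. Define
\[
J(\varrho)=\sum_\nu\int_0^{2\pi}R(\theta,\varrho)^\nu E_\nu\,dW .
\]
For small $\varepsilon$, the Lie series of the flow converges uniformly on a complex disc containing $[0,d]$. It gives
\begin{equation}\label{ser}
J(\varrho)=\sum_\nu\sum_{j\ge0}\frac{(-\varepsilon)^j}{j!}\,\mu_j(E_\nu)\,(\mathcal D^jr^\nu)(\varrho).
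\end{equation}

\begin{lemma}\label{L9}
Fix a small $\varepsilon>0$. Suppose that $J$ has at least $N$ sign changes in total inside the intervals $(q-1,q)$, $1\le q\le d$. Then, for suitable arbitrarily small $\tau$ and $\delta$, system \eqref{sys} has at least $N$ limit cycles in $r<d$.
\end{lemma}

\begin{proof}
On $(q-1,q)$ let $s(r)$ be a primitive of $1/(r^{p+1}a(r))$. It maps this interval diffeomorphically onto $\R$. Dividing \eqref{sys} by $r^{p+2}a(r)$ gives
\[
d(s+\varepsilon G/r^p)+\delta C\,ds=0 .
\]
For $\delta=\tau=0$, the orbits are the closed curves $r=R(\theta,\varrho)$. For small $\tau$, the increment of $s+\varepsilon G/r^p$ over one turn is $-\delta\mathcal M_\tau(\varrho)+O(\delta^2)$, where
\[
\mathcal M_\tau(\varrho)=\oint_{s+\varepsilon G/r^p=s(\varrho)}C\,ds .
\]
For $\tau=0$, both $C$ and $s$ are functions of $W$ along the curve. Hence $\mathcal M_0=0$.

Write $C=C_0+\tau C_1$ and $G=G_0+\tau G_1$, and use $(s,\theta)$ as coordinates. At $\tau=0$ the curve moves with velocity $\dot s=-\varepsilon G_1/r^p$, and along it $ds=-\varepsilon mW^{m-1}dW$. An integration by parts gives
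\begin{align*}
\partial_\tau\mathcal M_\tau\big|_{\tau=0}
&=\oint C_1\,ds-\oint\dot s\,\partial_\theta C_0\,d\theta\\
&=-\varepsilon\oint\big(mW^{m-1}C_1-r^{n-1-p}G_1\big)\,dW=-\varepsilon J .
\end{align*}

Choose finitely many values of $\varrho$ that exhibit the sign changes of $J$. Take first $\tau>0$ and then $\delta>0$ small. The increment then has the sign of $J$ at each chosen value. Each sign change yields a periodic orbit, and this orbit is isolated because the return map is analytic and is not the identity.
\end{proof}

\begin{lemma}\label{L10}
For $\nu\ge1$ and $j\ge0$, the polynomial $\mathcal D^jr^\nu$ has order exactly $\nu+jp$ at $0$. For $j\ge1$ it changes sign at least $j-1$ times in each interval $(q-1,q)$, $1\le q\le d$.
\end{lemma}

\begin{proof}
The lowest term is $\nu(\nu+p)\cdots(\nu+(j-1)p)\,r^{\nu+jp}$. For $j\ge1$ the polynomial vanishes at both ends of each interval. If it changes sign $j-1$ times inside, then by Rolle's argument its derivative changes sign at least $j$ times there. So does $\mathcal D^{j+1}r^\nu$, because $r^{p+1}a(r)$ has no zero inside the interval. The claim follows by induction.
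\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

\begin{proof}
For each $\nu$ with $n-p\le\nu\le n-1$, and each index $j$ realized in $\mathcal E_\nu$, choose an element of $\mathcal E_\nu$ with that index. Let $J_{\nu,j}$ be the corresponding function \eqref{ser}, with all other $E_{\nu'}$ equal to zero. By Lemma \ref{L10}, it has order exactly $\nu+jp$ at $0$ for every small $\varepsilon>0$.

The numbers $\nu$ are distinct modulo $p$, so all these orders are different. By Lemma \ref{L8}, their number $K$ satisfies
\[
K\ge\sum_{i=0}^{p-1}e_i\ge p(n+2)-\frac{(w+1)(w+2)}2-\frac m4(2n+p+2w-1).
\]

Let $J_{\nu_*,k}$ be the function of highest order. The space $\mathcal E_{n-1}$ realizes at least $e_0$ indices, all even, so one of them is at least $2e_0-2$. Since $\nu_*\le n-1$, it follows that
\[
k\ge2e_0-2,\qquad e_0=n+p-w-\frac12-\frac{n+p-1}{2w}.
\]
As $\varepsilon\to0$, the function $\varepsilon^{-k}J_{\nu_*,k}$ tends uniformly on $[0,d]$ to a nonzero multiple of $\mathcal D^kr^{\nu_*}$. By Lemma \ref{L10}, for each small $\varepsilon$ it has at least $d(k-1)$ sign changes inside the intervals $(q-1,q)$.

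Fix such an $\varepsilon$. By (F2), adding small multiples of the other $K-1$ functions creates $K-1$ further sign changes near $0$. The resulting function is again of the form \eqref{ser}. By Lemma \ref{L9}, system \eqref{sys} can then have $d(k-1)+K-1\ge N$ limit cycles in $r<d$, where
\begin{equation}\label{N}
\begin{split}
N={}&(n-1-p)\Big(n+p-w-2-\frac{n+p-1}{2w}\Big)+p(n+2)\\
&-\frac{(w+1)(w+2)}2-\frac m4(2n+p+2w-1)-1 .
\end{split}
\end{equation}

It remains to make these cycles small. We may take $\tau$ and $\delta$ so small that the coefficients of \eqref{sys} differ from those of the linear center by $O(\varepsilon)$. In the coordinates $\varepsilon^{1/(2n)}(x,y)$, they differ by $O(\varepsilon^{1/2})$, and all the cycles lie in the disc of radius $d\,\varepsilon^{1/(2n)}$. Letting $\varepsilon\to0$ shows that the linear center has $\Cy_n\ge N$.

Choose the odd integers $w=\sqrt n+O(1)$ and $m=n/(2w)+O(1)$. Then $p=n/2+O(\sqrt n)$, and
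\[
N=n^2-p^2+pn-O(n^{3/2})=\tfrac54n^2-O(n^{3/2}).
\]
For odd $n$, use $\Cy_n\ge\Cy_{n-1}$. Finally, for $n=100$, $w=9$ and $m=5$, formula \eqref{N} gives
\[
N=6804+4590-55-327.5-1=11010.5 .
\]
Hence $M(100)\ge11011$.
\end{proof}

\begin{rmk}
About $n^2/2$ of these cycles are obtained in the usual way, one for each free coefficient. The other $3n^2/4$ come from the zeros of the single polynomial $\mathcal D^kr^{\nu_*}$, which is isolated by only $O(n)$ moment conditions. This is why the number of cycles can exceed the number of coefficients of the system.
\end{rmk}

\section{Conclusion}\label{S7}

Under perturbations of degree $n\ge7$, every nondegenerate quadratic Hamiltonian center produces the number of limit cycles predicted by counting parameters, up to an additive constant of at most eight. At the linear center that prediction is exceeded by a constant factor, so the conjectured formula for $M(n)$ is false.

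Three questions remain open: whether system \eqref{ham} itself can exceed $n^2+3n-6$, whether it admits more than ten small-amplitude limit cycles when $n=3$, and whether $M(n)/n^2$ is bounded.

\end{document}
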